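# Memory dips above the charging energy: a bound on electron glass effects in granular metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory dips have been observed at room temperature in several disordered insulators, including discontinuous Au films whose charging energies $E_c$ are far below $k_BT$. We ask whether an electron glass can produce them. For an arbitrary network of tunnel junctions in the orthodox model, we prove an explicit bound on the history dependence of the current. The bound holds for every probability distribution of the charges, however far from equilibrium. It allows any spread of tunnel resistances, long-range interactions, and slow defects of any kind acting on the island potentials. At weak bias it is of order $(E_c/k_BT)^4+(E_c/k_BT)^2\sqrt r$, where $r$ is the excess dissipation in units of the Joule heat. With the published parameters of the Au films, the measured dips exceed the bound. Their memory must then lie in the junctions themselves or in another conduction channel.

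## 1. Introduction

The conductance of many disordered insulating films has a minimum at the gate voltage $V_g$ under which they have aged. This memory dip (MD) relaxes logarithmically in time and is widely regarded as the signature of an electron glass [1]. Two families of explanations exist. In the intrinsic one, the slow variables are the interacting electrons [2–4]. In the extrinsic one, they are charges or dipoles in the surrounding dielectric [5–7]. In both, they act by shifting the potentials of the sites that carry the current.

Delahaye and Grenet [8] showed that MDs survive at room temperature in granular Al, discontinuous Au, amorphous NbSi and amorphous InOx, extending an earlier observation on Au [9]. They noted a difficulty. Their Au films show MDs of 0.3 to 1%, although the estimated charging energies are below about 10 K. They left open whether collective electronic rearrangements could still be responsible. Comparing energy scales does not decide this. The leading Coulomb correction to the conductance, $E_c/3k_BT$, is itself about 1%, and the films are never in equilibrium.

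The closest earlier results come from Coulomb blockade thermometry. High-temperature expansions show that the stationary conductance of junction arrays is insensitive to background charges [10, 11]. Offset charges and junction disorder have also been studied numerically in chains [12, 13]. To our knowledge, these works give no error bound valid for a general network, and they do not treat ageing states.

This paper supplies such a bound. We first define the model and state the result. We then derive it, for one junction and afterwards for the whole film. We end by comparing it with the data of Ref. [8] and by examining how sharp it is. The work is theoretical and reports no new measurement.

## 2. Model and measured quantities

The film consists of finitely many metallic islands carrying integer charges $n_i$, placed between a source and a drain. A variable $\sigma$, with finitely many values, describes all hidden degrees of freedom, such as traps, ions and dipoles. The energy is
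$$H=\tfrac12\sum_{i,j}U_{ij}n_in_j+\sum_ih_i(\sigma,V_g)\,n_i+H'(\sigma,V_g),$$
where $U/e^2$ is the inverse capacitance matrix. We assume only that it is positive definite. The potential energy of an electron is $\phi_i=\partial H/\partial n_i$ on an island, $eV>0$ on the source and $0$ on the drain.

Junction $k$ joins nodes $i$ and $j$, at least one of which is an island, and has tunnel conductance $g_k$. We set
$$v_k=\frac{\phi_i-\phi_j}{k_BT},\qquad u_k=\frac{U_{ii}+U_{jj}-2U_{ij}}{2k_BT},$$
where entries of $U$ involving an electrode are zero. Thus $u_k$ is the charging energy of the junction in units of $k_BT$. A forward hop lowers $v_k$ by $2u_k$.

In the orthodox theory [14], the forward and backward rates are $k_BTg_k/e^2$ times $\gamma(v_k-u_k)$ and $\gamma(-v_k-u_k)$, with $\gamma(y)=y/(1-e^{-y})$. We write their difference and sum as
$$F(v)=\gamma(v-u)-\gamma(-v-u),\qquad S(v)=\gamma(v-u)+\gamma(-v-u).$$

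**Reference network.** Let $Z$ be a centred Gaussian variable of variance $2u$, with average $\langle\cdot\rangle$, and define
$$\lambda(u)=\langle F'(Z)\rangle=1-u/3+O(u^2).$$
Replace each junction by an ordinary resistor of conductance $g_k\lambda_k$, where $\lambda_k=\lambda(u_k)$. This network has a conductance $G_0$ that does not depend on $h_i$, on $\sigma$ or on the history.

Let $\mu_i$ be its node potential energies at the same bias, and put
$$b_k=\frac{\mu_i-\mu_j}{k_BT},\qquad Q=\sum_kg_k\lambda_kb_k^2=G_0\left(\frac{eV}{k_BT}\right)^2.$$
Since $\phi-\mu$ vanishes on both electrodes, Kirchhoff's current law gives, in every microscopic state,
$$\sum_kg_k\lambda_kb_k(v_k-b_k)=0.\tag{1}$$

**Current.** Let $P(n,\sigma)$ be any probability distribution with finite second moments, and $\mathbb E$ its average. Junction $k$ carries the current $(k_BT/e)g_kj_k$, with $j_k=\mathbb E F(v_k)$. We define the transport current $I$ by the Shockley–Ramo weighting
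$$IV=(k_BT/e)^2\sum_kg_kb_kj_k .$$
In a stationary state, $I$ is the terminal current through the junctions. In general the two differ by the time derivative of a stored charge. This is a charging current, of the kind monitored and subtracted in Ref. [8].

**Excess dissipation.** For two states connected by a hop across junction $k$, let $A_\pm$ be the forward and backward probability fluxes, in units of $k_BTg_k/e^2$. The entropy production of the junction is $s_k=\sum(A_+-A_-)\ln(A_+/A_-)$, summed over all such pairs. We define
$$r=\frac1Q\sum_kg_k(s_k-b_kj_k).\tag{2}$$
Thus $rG_0V^2$ is the power dissipated in the junctions in excess of $IV$.

The second law controls $r$. Let $P_0\propto\exp[-(H-\sum_i\mu_in_i)/k_BT]$, where a trap exchanging electrons with an island is counted with that island. Let $\Phi=k_BT\sum P\ln(P/P_0)\ge0$ be the excess free energy. Hidden transitions that obey detailed balance and carry no current are reversible with respect to $P_0$, so they can only lower $\Phi$.

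For a hop, $\ln(A_+/A_-)$ equals $b_k$ plus the decrease of $\ln(P/P_0)$. The junctions therefore contribute $-rG_0V^2$ to $d\Phi/dt$. At fixed $V_g$, the average of $r$ over any time window of length $\tau$ after $t=0$ obeys
$$r_{\rm av}\le\frac{\Phi(0)}{G_0V^2\tau}.\tag{3}$$
If hidden processes carry a mean current $I_h$, the term $I_h/G_0V$ must be added to the right-hand side.

## 3. A bound on memory effects above the charging energy

Our main result is the following.

**Theorem.** *Suppose that $u_k\le u_*\le1/2$ and $|b_k|\le b_*\le1/5$ for all junctions. Let $\ell=(k_BT/eVG_0)\sum_kg_k\lambda_k|b_k|$ be the mean number of junctions crossed by the reference current, and set*
$$\eta=9\,\ell\,\frac{k_BT}{eV}\,e^{-3\pi^2/4u_*},\qquad x=\frac{u_*^2}{12}+2.2\,b_*+1.1\sqrt{\max(r,0)+\eta}.$$
*Then, for every distribution $P$,*
$$\left|\frac{I}{G_0V}-1\right|\le\mathcal B=\frac{u_*^2\,x}{14}+0.42\,u_*b_*x^2+\frac{u_*b_*^2}{75}+\eta .\tag{4}$$
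*The same inequality holds when $I$ and $r$ are replaced by their averages over any time window.*

Two readings taken after different histories thus differ by at most $2\mathcal BG_0$. This has three consequences.

First, suppose the slow variables are frozen during a reading and the conducting electrons are stationary. Then $r=0$. For $b_*\ll u_*^2$ and $\eta\ll u_*^4$, we get $\mathcal B\simeq u_*^4/168$, whatever the frozen configuration.

Second, no separation between fast and slow variables is needed. By Eq. (3), after a gate step the bound on the averaged conductance falls to its stationary value as $\tau^{-1/2}$ or faster. Slow modes may go on relaxing indefinitely, but they cannot move the conductance outside this narrow interval.

Third, the constants do not depend on the geometry, the range of the interaction or the distribution of the $g_k$. The size of the film enters only through the exponentially small term $\eta$. Arbitrarily slow junctions and arbitrarily long correlated sequences of hops are included.

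The proof follows the idea of Yau's relative entropy method [15]. Only the nonlinear part of $F$ can make $I$ differ from $G_0V$. This part is small, and its average can change only if a junction leaves local equilibrium, which costs dissipation.

## 4. The nonlinear part of the tunnel current

In this section and the next we consider one junction and drop its index, so $0<u\le1/2$ and $|b|\le1/5$.

Write $\gamma(y)=y/2+c(y)$, with $c(y)=(y/2)\coth(y/2)$. The partial fraction expansion of $\coth$ gives
$$c(y)=1+\int_{-\infty}^{\infty}(1-\cos\xi y)\,d\nu,\qquad d\nu=\frac{\pi\,d\xi}{2\sinh^2\pi\xi}.$$
The Taylor series of $c$ gives $\int\xi^2d\nu=1/6$ and $\int\xi^4d\nu=1/30$, hence $\int|\xi|^3d\nu\le180^{-1/2}$. The function $c$ is convex, so $0\le c''\le1/6$ and $|c'|\le1/2$.

Since $F=v+c(v-u)-c(v+u)$ and $S=-u+c(v-u)+c(v+u)$, we obtain
$$1-\frac u3\le F'\le1,\quad|F''|\le0.15u,\quad|S'|\le1,\quad S\le2-u+\frac{v^2+u^2}{6}.\tag{5}$$
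In particular $5/6\le\lambda\le1$. The nonlinear part of the current is
$$\rho(v)=F(v)-\lambda v=-2\int\sin(\xi u)\left[\sin\xi v-\xi v\,e^{-u\xi^2}\right]d\nu .\tag{6}$$
Using $|\sin\xi u|\le u|\xi|$ and $\langle\sin\xi(b+Z)\rangle=e^{-u\xi^2}\sin\xi b$, we find
$$|\rho'(b)|\le\frac u{15}\Big(u+\frac{b^2}2\Big),\qquad|\langle\rho(b+Z)\rangle|\le\frac{u|b|^3}{90}.\tag{7}$$

For $v=b+Z$ and $\theta=2u\xi^2$, the variance of the bracket in Eq. (6) is
$$e^{-\theta}\left[\cos^2(\xi b)(\sinh\theta-\theta)+\sin^2(\xi b)(\cosh\theta-1)+\theta(1-\cos\xi b)^2\right].$$
This is at most
$$\frac{\theta^3}6+\frac{\xi^2b^2\theta^2}2+\frac{\xi^4b^4\theta}4\le2u\,\xi^6\cdot\frac23\Big(u+\frac{3b^2}4\Big)^2.$$
By Minkowski's inequality, the standard deviation of $\rho(b+Z)$ is at most $\frac1{15}\sqrt{2/3}\,\sqrt{2u}\;u(u+3b^2/4)$.

We now account for charge quantization. Under hops across this junction, $z=v-b$ moves on a lattice of spacing $2u$ whose offset depends on all the other variables. Let $p(z)\propto e^{-z^2/4u}$ be normalized on such a lattice. We denote its average by an overbar and the corresponding standard deviation by $\mathrm{sd}$.

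Let $X$ be real on the real axis, and analytic with polynomial growth for $|\mathrm{Im}\,z|\le\pi$. Apply Poisson summation to $X-\langle X\rangle$ times the Gaussian density. Shifting the contour of harmonic $q\neq0$ to $\mathrm{Im}\,z=\mp\pi$ produces a factor $e^{\pi^2/4u-\pi^2|q|/u}$. Summing over $q$ and normalizing gives, for every offset,
$$|\overline X-\langle X\rangle|\le2.01\,\zeta\,\big\langle|X(Z+i\pi)-\langle X\rangle|\big\rangle,\qquad\zeta=e^{-3\pi^2/4u}<3.8\times10^{-7}.$$

To apply this to $\rho$, note that $c(y+i\pi)=\frac12(y+i\pi)\tanh(y/2)$. The real and imaginary parts of its derivative are bounded by $3/4$ and $\pi/4$. Hence $|\rho(v+i\pi)|\le2.2u+u|v+i\pi|/3$, and the root mean square of $|\rho(b+Z+i\pi)-\langle\rho\rangle|$ is below $3.7u$.

Taking successively $X=z$, $z^2$, $\rho$ and $(\rho-\langle\rho\rangle)^2$, we obtain
$$|\overline z|\le7\zeta,\quad\overline{z^2}\le2.002u,\quad|\overline\rho|\le\frac{u|b|^3}{90}+7\zeta,\quad\mathrm{sd}(\rho)\le0.055\sqrt{2u}\;u\Big(u+\frac{3b^2}4\Big).\tag{8}$$
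Here $\rho$ stands for $\rho(b+z)$. In the last bound, the lattice correction $28u^2\zeta$ is less than 1.5% of the Gaussian bound on the variance, because $\zeta/u^3$ increases with $u$ on $(0,1/2]$.

## 5. Local equilibrium and dissipation in one junction

We divide the states into *lines*, each consisting of the states connected by hops across this junction alone. Conditioned on one line, $P$ can be written $f^2p$, with $f\ge0$ and $\overline{f^2}=1$. In this section $\mathbb E$, $j$ and $s$ refer to this conditional distribution.

Label the bonds of the line by their midpoints $t$, and set $f_\pm=f(t\pm u)$. Define
$$a(t)=p(t+u)\gamma(t)=p(t-u)\gamma(-t),\qquad d=4\sum_ta(t)(f_+-f_-)^2.$$
Put $\tilde f=f-\overline f$ and $m^2=\overline{\tilde f^2}\le1$.

**Two inequalities for $\tilde f$.** The first is the usual spectral gap bound for a birth and death chain [16]. The identity $p(z)F(z)=a(z-u)-a(z+u)$ telescopes to
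$$\sum_{z<t<z'}p(z)p(z')\,[F(z')-F(z)]=a(t).$$
In $m^2=\sum_{z<z'}p(z)p(z')[f(z')-f(z)]^2$, apply the Cauchy–Schwarz inequality to the $(z'-z)/2u$ bonds between $z$ and $z'$. Since $z'-z\le[F(z')-F(z)]/(1-u/3)$, we get
$$m^2\le\frac{d}{8u(1-u/3)}\le\frac{0.15\,d}u.\tag{9}$$

The second is of Donsker–Varadhan type [17]. Multiply
$$(\tilde f_+-\tilde f_-)^2\ge\tilde f_+^2(1-e^{-t/2})+\tilde f_-^2(1-e^{t/2})$$
by $a(t)$ and sum over $t$. We have
$$\gamma(y)(1-e^{-y/2})=\frac y2+\frac y2\tanh\frac y4\ge\frac y2+\frac{\omega(y)}2,\qquad\omega(y)=\frac{y^2}{4+|y|}.$$
As $\omega$ is even and convex, the sum gives $d/4\ge\overline{\tilde f^2(\omega(z)-u)}$. With Eq. (9),
$$\overline{\tilde f^2\omega}\le0.4\,d.\tag{10}$$
Since $|z|\le\omega+2\sqrt\omega$ and $\overline{|z|}\le\sqrt{2.002u}$, Eqs. (9) and (10) also give
$$\overline{\tilde f^2\big(|z|+\overline{|z|}\big)}\le0.4\,d+1.82\,m\sqrt d.\tag{11}$$

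**Deviation of averages.** For any function $X(z)$, expanding $f^2$ and using Eq. (9) yields
$$|\mathbb EX-\overline X|\le1.1\,\frac{\mathrm{sd}(X)}{\sqrt{2u}}\sqrt d+\overline{\tilde f^2|X-\overline X|}.\tag{12}$$
If $|X'|\le L$, then Eqs. (8), (11) and $m\le1$ give
$$|\mathbb EX-\overline X|\le L(3\sqrt d+0.4\,d).\tag{13}$$

For $\rho$ we need a better estimate. Write $\rho(b+z)=\rho(b)+\rho'(b)z+\rho_2(z)$. By Eq. (5),
$$|\rho_2|\le u\min(0.075z^2,|z|/3)\le0.64\,u\,\omega(z).$$
The last term of Eq. (12) then has three contributions.

- The function $\rho_2$ gives at most $0.64u(0.4d+m^2\overline\omega)\le0.305\,ud$, since $\overline\omega\le\overline{z^2}/4$.
- The part $u^2/15$ of the bound (7) on $\rho'(b)$ gives at most $0.047\,ud$, by Eqs. (11) and (9).
- The part $ub^2/30$ gives at most $0.061\,ub^2\sqrt d+0.001\,ud$, by Eq. (11) and $m\le1$.

Adding the first term of Eq. (12), evaluated with Eq. (8), we find
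$$|\mathbb E\rho-\overline\rho|\le\varepsilon\sqrt d+0.36\,ud,\qquad\varepsilon=\frac{u^2}{16}+\frac{ub^2}9.\tag{14}$$

**Cost in dissipation.** Write $\gamma(y)=w(y)e^{y/2}$, where $w(y)=(y/2)/\sinh(y/2)$ is even and $|(\ln w)'|\le1/2$. The fluxes on bond $t$ are
$$A_\pm=a_bf_\pm^2e^{\pm b/2},\qquad a_b=a(t)\,\frac{w(t+b)}{w(t)}\ge e^{-|b|/2}a(t).$$
We use $(A_+-A_-)\ln(A_+/A_-)\ge4(\sqrt{A_+}-\sqrt{A_-})^2$ together with the identity
$$(\sqrt{A_+}-\sqrt{A_-})^2=a_b(f_+-f_-)^2+A_+(1-e^{-b/2})+A_-(1-e^{b/2}).$$
Since $\sum_tA_\pm=\mathbb E(S\pm F)/2$, summing over bonds gives
$$s-bj-\lambda b\,\mathbb Ez\ge e^{-|b|/2}d+\mathbb EY,\tag{15}$$
where
$$Y=\Big(4\sinh\frac b2-b\Big)F-4\Big(\cosh\frac b2-1\Big)S-\lambda bz$$
and $F$, $S$ are evaluated at $b+z$.

Taking $f=1$ in the fluxes shows that $\overline F=2\Lambda\sinh(b/2)$ and $\overline S=2\Lambda\cosh(b/2)$, with $\Lambda=\sum_ta_b$. By Eqs. (5) and (8), $\Lambda\le1.005$. Therefore
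$$\overline Y=\Lambda\Big(8\cosh\frac b2-8-2b\sinh\frac b2\Big)-\lambda b\overline z\ \ge\ -\frac{b^4}{47}-7|b|\zeta .\tag{16}$$

Moreover $Y=b\rho+\lambda b^2+Y_2$, with $Y_2=(4\sinh\frac b2-2b)F-4(\cosh\frac b2-1)S$. Equation (5) gives $|Y_2'|\le0.52\,b^2$. Applying Eq. (14) to $\rho$ and Eq. (13) to $Y_2$, we reach
$$e^{-|b|/2}d\le s-bj-\lambda b\,\mathbb Ez+\frac{b^4}{47}+7|b|\zeta+|b|(\varepsilon+1.56|b|)\sqrt d+(0.36u|b|+0.21b^2)\,d.\tag{17}$$
Equations (8) and (14) also give
$$|\mathbb E\rho|\le\frac{u|b|^3}{90}+7\zeta+\varepsilon\sqrt d+0.36\,ud.\tag{18}$$

The constants in Eqs. (17) and (18) do not depend on the line, and the square root is concave. Both inequalities therefore survive averaging over lines, and over time if desired. We call $d_k$ the averaged value of $d$ for junction $k$.

## 6. From one junction to the whole film

Let $D^2=\sum_kg_kd_k/Q$ and $\varepsilon_*=u_*^2/16+u_*b_*^2/9$. From $\lambda_k\ge5/6$ and the Cauchy–Schwarz inequality,
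$$\sum_kg_k|b_k|\sqrt{d_k}\le1.1\,DQ,\qquad\sum_kg_kb_k^4\le1.2\,b_*^2Q,\qquad\sum_k7g_k|b_k|\zeta_k\le\eta Q.$$

Multiply Eq. (17) by $g_k/Q$ and sum over $k$. The terms $\lambda b\,\mathbb Ez$ cancel by Eq. (1), and the terms $s-bj$ add up to $r$. Since $e^{-b_*/2}-0.36u_*b_*-0.21b_*^2\ge0.86$, we obtain
$$0.86\,D^2\le(1.1\varepsilon_*+1.72b_*)D+r+\eta+b_*^2/39 .$$
Solving this quadratic inequality gives
$$D\le1.28\,\varepsilon_*+2.18\,b_*+1.1\sqrt{\max(r,0)+\eta}\le x.$$

Equation (1) also shows that
$$\frac I{G_0V}-1=\frac1Q\sum_kg_kb_k\,\mathbb E\rho_k(v_k).$$
By Eq. (18), the absolute value of this sum is at most
$$1.1\,\varepsilon_*x+0.36\,u_*b_*x^2+\frac{u_*b_*^2}{75}+\eta.$$
Finally, $b_*\le x/2.2$ implies $1.1\,u_*b_*^2x/9\le0.06\,u_*b_*x^2$, and $1.1/16<1/14$. This proves Eq. (4).

## 7. Can an electron glass explain the room temperature memory dips?

Applying the theorem requires values of $u_*$, $b_*$ and $r$. The values below are estimates based on Ref. [8] and are not part of the proof.

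For discontinuous Au, the island charging energies were estimated to be below about 10 K. The activation energy of a 100 MΩ film was also below 10 K. As $U_{ij}\ge0$ for a real capacitance matrix, the charging energy of a junction is at most the sum of those of its two islands. We therefore take $u_*=0.07$, or about 20 K. The exponential in $\eta$ is then about $10^{-46}$.

A bias of 1 V across 1 mm of 100 nm islands gives a mean drop $b\simeq0.004$. To allow for inhomogeneity we also consider a drop ten times larger.

The gate capacitance of 1 mm² on 100 nm of SiO$_2$ is $C_g\simeq0.35$ nF. A sweep of 60 V in 200 s exchanges at most about 3 nW with the gate. Even if all this power were dissipated in the junctions, the 30 MΩ film would have only $r\simeq0.1$.

After a 20 V step, $\Phi(0)\simeq\frac12C_g(20\ \mathrm V)^2\simeq7\times10^{-8}$ J. Equation (3) then gives $r_{\rm av}\le0.1$ for windows longer than about 20 s at 30 MΩ, or three hours at 15 GΩ.

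**Table 1.** Largest relative conductance difference between two histories allowed by Eq. (4), for $u_*=0.07$, rounded upwards.

| Conditions | $b_*$ | $r$ | $2\mathcal B$ |
|---|---|---|---|
| Frozen slow variables, weak bias | $10^{-5}$ | 0 | $4\times10^{-7}$ |
| Frozen, 1 V, uniform film | 0.004 | 0 | $7\times10^{-6}$ |
| Frozen, 1 V, inhomogeneous film | 0.04 | 0 | $9\times10^{-5}$ |
| Relaxing, 1 V, uniform film | 0.004 | 0.1 | $3\times10^{-4}$ |
| Relaxing, 1 V, inhomogeneous film | 0.04 | 0.1 | $8\times10^{-4}$ |

The measured MDs range from $3\times10^{-3}$ at 30 MΩ to $10^{-2}$ at 15 GΩ, and they move when the gate history is changed. The smallest of them is about four times the most pessimistic entry of Table 1. It is more than thirty times every entry with frozen slow variables.

With these parameters, no rearrangement of the electrons among the islands can account for the effect. Neither can any slow polarization acting through the island potentials. An instantaneous dependence of the $g_k$ on $V_g$ does not help, since it leaves no memory.

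A slow change of the capacitances, as in the dielectric constant mechanism of Ref. [18], would change $G_0$ itself through $\lambda$. However, differentiating $\lambda=1-2\int\xi\sin(\xi u)e^{-u\xi^2}d\nu$ gives $|\lambda'|\le1/3+u/15$. An MD of 0.3% would therefore require capacitance changes of about 10%.

Two possibilities remain. First, the tunnel conductances may depend on the history, for instance through slow changes in the gaps between islands. This would fit the observation that the MD appears only after the structural relaxation of the fresh film [8]. Second, the memory may be carried by a channel outside our assumptions, such as traps or islands much smaller than estimated. The theorem does not choose between these possibilities.

For granular Al we obtain no exclusion. Taking $u_*=1/3$, $\ell=2\times10^5$, $b_*=0.002$ and $r=0$ at 1 V gives $2\mathcal B\simeq3\times10^{-4}$. This is above the MDs measured within the gate window in the least resistive films. The most resistive films have much larger MDs, but their activation energies of about 1000 K suggest that they lie outside the range of the theorem. Amorphous InOx and NbSi are not described by the model.

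## 8. How sharp is the bound?

A leading-order calculation, independent of the proof, indicates that the powers of $u_*$ in the weak-bias bound cannot be improved. Take three identical junctions in series, with negligible gate capacitance, so that $z_1+z_2+z_3=0$. Let $M=z_1z_2z_3$ and $P\propto P_0(1+\alpha M/2)^2$, with $\alpha$ of the order of $b$ and $b\to0$.

For small $u$, the averages are Gaussian and $\rho\simeq(u/90)(z^3-6uz)$, so that $\sum_k\rho(z_k)\simeq uM/30$. One finds $\langle M^2\rangle=12u^3$, and a hop changes $M$ by an amount of mean square $36u^4$. With $\delta=I/G_0V-1$, this gives
$$\delta\simeq\frac{2\alpha u^4}{15\,b},\qquad r-\delta\simeq\frac{36\alpha^2u^4}{b^2},\qquad\text{hence}\qquad|\delta|\simeq\frac{u^2}{45}\sqrt{r-\delta}.$$

For $r\gg u^4$, Eq. (4) is thus within a factor of four of this example. For $r=0$, the example gives $|\delta|\simeq u^4/2025$. These statements concern the distance to $G_0$. The difference between two stationary states can be much smaller than this distance.

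## 9. Conclusion

We have proved that above its charging energy, a granular film with fixed tunnel conductances and capacitances follows a history-independent resistor network, up to the explicit error (4). The result requires neither equilibrium, nor a regular geometry, nor a model of the slow degrees of freedom.

Within the orthodox model and the published parameter estimates, it answers negatively the question left open in Ref. [8] for discontinuous Au. The room temperature MD of these films is too large to come from an electron glass on the conducting islands. The question remains open for granular Al, InOx and NbSi.

Lithographic arrays offer a direct test, since their charging energies and voltage drops are known. Any history dependence exceeding $2\mathcal B$ in such an array would reveal slow changes in the junctions or a conduction channel outside the model.
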